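\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\lB}{\mathbf{LB}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\LCS}{\varGamma}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\lk}{\mathrm{lk}}
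\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Faithful homological representations]{Homological representation functors in all dimensions, and faithful representations of motion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palmer and Souli\'e construct homological representation functors for mapping class groups and motion groups in every dimension except four. We remove this exception, and we prove that the construction yields faithful representations beyond the classical braid groups. For the braid groups of the one-holed torus, two ordered points and $2$-step nilpotent coefficients suffice, and neither parameter can be lowered. In any genus, two points suffice if the coefficients are taken in an explicit central extension of the square of the surface group, which is independent of the number of strands. For the loop braid groups, the second integral homology of a space of circles is already faithful. We do not settle linearity over a field.
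\end{abstract}

\maketitle

\section*{Introduction}

A manifold $M$ together with a closed submanifold $A$ of its interior gives rise to two groups. The \emph{mapping class group} $\MCG(M,A)$ records the symmetries of the pair relative to $\partial M$, and the \emph{motion group} records the ways of moving $A$ through $M$ back to itself. When $A$ consists of $n$ points in a surface $S$, the motion group is the surface braid group $\B_n(S)$. When $A$ is an $n$-component unlink in the $3$-disc, it is the extended loop braid group $\lB'_n$, which contains the loop braid group $\lB_n$ of orientation-preserving motions.

For the classical braid groups $\B_n$, Bigelow \cite{Big01} and Krammer \cite{Kra} proved that one of Lawrence's representations \cite{Law} is faithful. This is an action on the second homology of a covering of a two-point configuration space, and neither the number of points nor the deck group depends on $n$. It is natural to ask which other families of groups admit such a representation.

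\para{Homological representations.}
Palmer and Souli\'e \cite{PS1} provide a general supply of candidates. Fix a dimension $d$, a closed submanifold $Z\subset\bR^d$, an open subgroup $\sG\leq\Diff(Z)$ and integers $\ell\geq1$ and $i\geq0$. For each member $(M,A)$ of a family of $d$-manifolds, let $X$ be the component of $\Emb(Z,M\smallsetminus A)/\sG$ containing a standard copy of $Z$ near the boundary. Then $\pi_1X$ is a normal subgroup of a motion group $G$ of $A\sqcup Z$. Its images in the nilpotent groups $G/\LCS_\ell G$ have a colimit $\cQ$ along the family. The modules $H_i(X;\bZ[\cQ])$ assemble into a \emph{homological representation functor} $L_i(\cF_{(Z,\sG,\ell)})$. The representations are in general \emph{twisted}, meaning that the group also acts on $\bZ[\cQ]$. A second functor $L_i(\mathfrak{F}_{(Z,\sG,\ell)})$ uses a mapping class group in place of $G$, and there are untwisted and Borel--Moore variants.

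The main theorem of \cite{PS1} constructs these functors under the hypothesis $d\neq4$, which is needed there for an application of the smooth Schoenflies theorem. Our first result dispenses with it.

\begin{athm}[Theorem \ref{thm:all-d}]\label{A}
For every $d\geq2$ and all parameters $(Z,\sG,\ell,i)$, the functors $L_i(\cF_{(Z,\sG,\ell)})$ and $L_i(\mathfrak{F}_{(Z,\sG,\ell)})$ exist, as do their variants. More precisely, Theorems A and B of \cite{PS1} hold without the hypothesis $d\neq4$.
\end{athm}

\para{Faithfulness.}
The proof of Theorem \ref{A} is short. The harder question is whether these functors can be \emph{faithful} for one choice of parameters that serves the whole family. For classical braid groups, many such choices are deduced from the Bigelow--Krammer theorem in \cite{PS2}. In positive genus, An and Ko \cite{AK} extended Lawrence's representations to surface braid groups, and Blanchet, Palmer and Shaukat \cite{BPS} constructed analogues for mapping class groups and bounded their kernels from above. Detcherry and Martel \cite{DM} showed that the latter representations are faithful on a classical pure braid subgroup. They also showed that Bigelow's strategy fails for several smaller coefficient systems. To our knowledge, no faithful choice of parameters was known for the families below.

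\smallskip
\underline{\emph{Surface braid groups:}} let $S=\Sigma_{g,1}$ be the compact oriented surface of genus $g\geq1$ with one boundary component, and let $\Pi$ be the fundamental group of the closed surface of genus $g$. Write $X$ for the space of ordered pairs of distinct points in $S$ minus $n$ punctures.

\begin{athm}[Theorem \ref{thm:faithful} and \S\ref{s:appendix}]\label{B}
Let $n\geq1$.
\begin{enumerate}
\item If $g=1$ and $\ell\geq3$, the representation of $\B_n(S)$ given by $L_2(\cF_{(\underline2,\{\id\},\ell)})$ is faithful. So is its Borel--Moore variant.
\item For every $g\geq1$ there is a central extension
\[
1\longrightarrow\bZ^3\longrightarrow Q_S\longrightarrow\Pi\times\Pi\longrightarrow1,
\]
independent of $n$, such that $H_2(X;\bZ[Q_S])$ and $H_2^{\BM}(X;\bZ[Q_S])$ are coherent families of faithful twisted representations of the groups $\B_n(S)$. The kernel of $\B_n(S)\to H_1(S)$ embeds in $\mathrm{GL}_{m(m+1)}(\bZ[Q_S])$, where $m=2g+n-1$.
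\end{enumerate}
\end{athm}

In the first statement, both the number of points and the value $\ell=3$ are optimal.

\begin{athm}[Propositions \ref{prop:abelian} and \ref{prop:one-point}]\label{C}
Let $g\geq1$, let $\lambda$ be a partition of $k\geq1$ and let $i\geq0$. The representation of $\B_n(S)$ given by $L_i(\cF_{(\underline k,\mathfrak{S}_\lambda,\ell)})$ is not faithful if $\ell\leq2$ and $n\geq3$, nor if $k=1$ and $n\geq5$.
\end{athm}

\underline{\emph{Loop braid groups:}} here trivial coefficients suffice. The argument applies to trivial links of codimension two in any dimension $d\geq3$, including the dimension added by Theorem \ref{A}.

\begin{athm}[Theorem \ref{thm:loop}]\label{D}
Let $d\geq3$, and let $A\subset\bD^d$ be a trivial link of $n\geq2$ spheres $\bS^{d-2}$. A mapping class of $(\bD^d,A)$ that acts trivially in $L_2(\cF_{(\bS^{d-2},\Diff^+(\bS^{d-2}),1)})$ acts trivially on $\pi_1(\bD^d\smallsetminus A)$. In particular, for $d=3$, the representations of $\lB'_n$ and $\lB_n$ given by this functor are faithful.
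\end{athm}

The proof of Theorem \ref{B} uses the forks and noodles of Bigelow \cite{Big01}, and Step 3 of Proposition \ref{prop:key} is a version of his digon argument. The new point is to work in the universal cover of the \emph{closed} surface and to choose a pair of lifts that is extremal for an ordering of $\Pi$. The other lifts then cancel from the crucial inequality, so it is enough to remember the \emph{sum} of all the linking numbers. In genus one, a nilpotent quotient sees this sum.

\para{Perspectives.}
One would most like faithful finite-dimensional representations over a field, and we fall short of this. The ring $\bZ[Q_S]$ is not commutative, and the modules of Theorem \ref{D} have infinite rank. We also do not know whether nilpotent coefficients suffice when $g\geq2$, since our proof needs a planar covering. Finally, Theorem \ref{B} uses ordered points, and does not decide the faithfulness of the An--Ko representations.

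\para{Outline.}
Theorem \ref{A} is proven in \S\ref{s:four}, Theorems \ref{B} and \ref{C} in \S\ref{s:surfaces}, and Theorem \ref{D} in \S\ref{s:loops}. The facts about transformation groups needed to complete Theorem \ref{B} are in \S\ref{s:appendix}.

\para{General notation.}
The lower central series is $\LCS_1G=G$, $\LCS_{\ell+1}G=[G,\LCS_\ell G]$. We write $\underline k$ for a set of $k$ points, $\mathfrak{S}_\lambda$ for the Young subgroup of a partition $\lambda$, and $C_\lambda(-)$ for the corresponding partitioned configuration space. Deck groups act on the left. A twisted representation is \emph{faithful} if only the identity acts trivially on the underlying abelian group.

\section{Decorated embeddings in all dimensions}\label{s:four}

We use the terminology of \cite[\S1]{PS1}. A \emph{decorated manifold} $M$ carries a closed submanifold $A_M$ and two germs of boundary-cylinders, along which boundary connected sums $\natural$ are formed. Let $M_t$ denote $M$ with a neck $\bD^{d-1}\times[-t,0]$ attached along the first cylinder. A \emph{decorated embedding} $M\to N$ is the germ along $M$ of a decorated diffeomorphism $L\natural M\to N$. Two such diffeomorphisms with the same germ differ by an isomorphism between their left-hand summands. So the isomorphism class of $L$, the \emph{complement}, is well defined.

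The space $\Emb_{\dec}(M,N)$ carries a refinement of the colimit topology of the spaces $\Emb_{\dec,\epsilon}(M_t,N)$. These consist of the restrictions to $M_t$ that are standard on the second cylinder up to height $\epsilon$, with the Whitney topology.

The hypothesis $d\neq4$ enters \cite{PS1} only through the lemma of \cite[\S1.3]{PS1} that decomposes $\Emb_{\dec}(M,N)$ according to complements; see the remark that follows it there. We prove this lemma by the local extension method of Cerf and Palais \cite{Cerf,Pal}, which is insensitive to the dimension.

\begin{lemm}\label{lem:complement}
For every $d\geq2$, the isomorphism class of the complement is a locally constant function on $\Emb_{\dec}(M,N)$.
\end{lemm}

\begin{proof}
It suffices to prove this on each $\Emb_{\dec,\epsilon}(M_t,N)$. Given an element $\varphi$, identify $N$ with $L\natural M$ so that $\varphi$ is the inclusion. After decreasing $t$, the neck misses $A_L$ and a neighbourhood of the base of the first cylinder of $L$. Choose a Riemannian metric on $N$ that is a product near $\partial N$. Choose also a smooth function $\rho\colon N\to[0,1]$ that equals $1$ on $M_{t/3}$ and vanishes outside $M_{2t/3}$. For $\psi$ close to $\varphi$, set
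\[
h(x)=\exp_x\bigl(\rho(x)\exp_x^{-1}\psi(x)\bigr)\quad\text{for }x\in M_t,
\]
and $h(x)=x$ elsewhere.

The map $\psi$ sends $M_t\cap\partial N$ into $\partial N$, which is totally geodesic, so $h(\partial N)\subset\partial N$. If $\psi$ is close enough to $\varphi$, then $h$ is $C^1$-close to the identity, and hence is a diffeomorphism. It is the identity on both germs of boundary-cylinders and on $A_L$. The set $\psi(A_M)$ is a union of components of $A_L\sqcup A_M$. Since $\psi$ is close to the inclusion, it sends each component of $A_M$ onto itself, preserving any orientation. Thus $h\colon L\natural M\to N$ is a decorated diffeomorphism that agrees with $\psi$ on $M_{t/3}$. The complement of $\psi$ is therefore also $L$.
\end{proof}

\begin{thm}\label{thm:all-d}
The results of \cite[\S1.3, \S1.4, \S2.2 and \S2.3]{PS1}, and hence Theorems A and B of \cite{PS1}, hold for $d=4$, their other hypotheses being unchanged.
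\end{thm}

\begin{proof}
By Lemma \ref{lem:complement}, the space $\Emb_{\dec}(M,N)$ is the topological disjoint union of its subspaces with a given complement. This is the decomposition lemma of \cite[\S1.3]{PS1}, and the remaining proofs there make no other use of the hypothesis $d\neq4$.
\end{proof}

\section{Surface braid groups}\label{s:surfaces}

Throughout this section $S=\Sigma_{g,1}$ with $g\geq1$, and $P$ is a set of $n\geq1$ interior points. We identify $\B_n(S)$ with the kernel of $\MCG(S,P)\to\MCG(S)$. Let
\[
X=\{(x,y)\in(S\smallsetminus P)^2\mid x\neq y\},
\]
based at a pair of boundary points. We define the coefficients in \S\ref{ss:group} and an intersection pairing in \S\ref{ss:forks}. In \S\ref{ss:key} we show that this pairing detects geometric intersections, and in \S\ref{ss:faithful} we deduce faithfulness.

\subsection{The transformation group}\label{ss:group}

Let $\bar S$ be obtained by capping off $\partial S$ with a disc centred at a point $o$. Then $\Pi=\pi_1\bar S$, and we identify the universal cover $E$ of $\bar S$ with the oriented plane. For a loop $c$ in $E$, write $\omega(c,x)$ for its winding number around $x$, and set
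\[
W(c,x)=\sum_{h\in\Pi}\omega(c,hx),\qquad \area(c)=\sum_{p\in P\cup\{o\}}W(c,p).
\]
Here $W(c,x)$ depends only on the image of $x$ in $\bar S$. For loops $c_1,c_2$ that are distinct at all times, let $\lk(c_1,c_2)$ be the winding number of $c_2-c_1$ around the origin. This is the class of $(c_1,c_2)$ in the fundamental group $\bZ$ of the space of ordered pairs of distinct points in $E$. So it is invariant under orientation-preserving homeomorphisms of $E$.

\begin{defi}
Let $R$ be the kernel of the surjection $\pi_1X\to\Pi\times\Pi$. The two strands of $\gamma\in R$ lift to loops $c_1,c_2$ in $E$, and we set
\[
a(\gamma)=\area(c_1)+\area(c_2),\quad s(\gamma)=W(c_1,o)+W(c_2,o),\quad t(\gamma)=\sum_{h\in\Pi}\lk(c_1,hc_2).
\]
Put $q=a-(n+1)s$. Let $K_S\leq R$ be the common kernel of $q$, $s$ and $t$, and let $Q_S=\pi_1X/K_S$.
\end{defi}

The sums are finite because $\Pi$ acts properly, and they do not depend on the chosen lifts.

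\begin{lemm}\label{lem:group}
The subgroup $K_S$ is normal and invariant under $\B_n(S)$. The group $Q_S$ is a central extension of $\Pi\times\Pi$ by $\bZ^3$. Adding a puncture by boundary connected sum preserves $R$, $q$, $s$ and $t$, and induces an isomorphism on $Q_S$.
\end{lemm}

\begin{proof}
The functions $q,s,t$ are homomorphisms on $R$. They are invariant under free homotopy in $X$ and under orientation-preserving diffeomorphisms of $(S,P)$. This gives normality, invariance and centrality. The triple $(q,s,t)$ equals $(1,0,0)$ when one point circles a puncture, and $(0,0,1)$ when the two points circle each other. Moreover $s=\pm1$ when one point runs parallel to $\partial S$. So $R/K_S\cong\bZ^3$.

A new puncture $p$ lies in the old capping disc, so $W(c,p)=W(c,o)$ for old loops $c$. Hence $q$ is unchanged, as are $s$ and $t$. The last claim follows from the five lemma.
\end{proof}

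In particular, the ordinary and Borel--Moore homology groups of $X$ with coefficients in $\bZ[Q_S]$ form coherent families as $n$ varies. From now until the end of \S\ref{ss:faithful}, we fix a $\B_n(S)$-invariant normal subgroup $K$ of $\pi_1X$ with $K\leq K_S$, and we write $Q=\pi_1X/K$.

\subsection{Forks and noodles}\label{ss:forks}

An \emph{arc} is an oriented, essential, simple open arc $\alpha$ in $S\smallsetminus P$ whose two ends converge to points of $P$, possibly the same point. Let $\alpha'$ be a parallel copy on its left, with the same ends. The \emph{fork} $F_\alpha=\alpha\times\alpha'$ is properly embedded in $X$. A lift of it defines a class in $H_2^{\BM}(X;\bZ[Q])$.

A \emph{noodle} is an oriented, essential, simple arc $\beta$ in $S\smallsetminus P$ with endpoints on $\partial S$. For $\eta\in\{+1,-1\}$, let $\beta'$ be a parallel copy, on the left if $\eta=+1$ and on the right if $\eta=-1$. The square $B_\beta^\eta=\beta\times\beta'$ is compact, with boundary in $\partial X$.

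We choose lifts of these surfaces to the $Q$-covering and denote them by the same symbols. For an ordinary or Borel--Moore class $z$ of degree two, set
\[
\langle z,B^\eta_\beta\rangle=\sum_{u\in Q}(z\cdot uB^\eta_\beta)\,u\ \in\bZ[Q].
\]
This is $\bZ[Q]$-linear in $z$ and equivariant under diffeomorphisms. Whether $\langle F_\alpha,B_\beta^\eta\rangle$ vanishes depends neither on the lifts nor on isotopies of $\alpha$ and $\beta$.

Suppose that $F_\alpha$ and $B^\eta_\beta$ are transverse in $X$. Given two intersection points $\mathbf x,\mathbf y$, let $\gamma(\mathbf x,\mathbf y)$ be the loop that runs from $\mathbf x$ to $\mathbf y$ in the fork and returns in the square. The two points contribute to the same element of $Q$ if and only if $\gamma(\mathbf x,\mathbf y)\in K$.

The next lemma, modelled on \cite{Big01}, replaces forks by compact cycles.

\begin{lemm}\label{lem:compact}
Suppose that $Q$ is nilpotent or that $Q=Q_S$. For each arc $\alpha$ there exist $z\in H_2(X;\bZ[Q])$ and a non-zero-divisor $r\in\bZ[Q]$ such that $\langle z,B^\eta_\beta\rangle=r\langle F_\alpha,B^\eta_\beta\rangle$ for all $\beta$ and $\eta$.
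\end{lemm}

\begin{proof}
If $u\in Q$ has infinite order, then $1-u$ is a non-zero-divisor. When $Q=Q_S$, let $\mathcal S$ be the multiplicative set generated by the elements $1-u$ with $u$ central of infinite order. When $Q$ is nilpotent, let $\mathcal S$ consist of all non-zero-divisors. This is an Ore set by Goldie's theorem, because $\bZ[Q]$ is then Noetherian and semiprime \cite{Pas}. In both cases $\Lambda=\mathcal S^{-1}\bZ[Q]$ is flat over $\bZ[Q]$.

Choose small disjoint open discs $D_p$ centred at the punctures, with radial coordinate $|\cdot|$. Let $N\subset X$ be the set of pairs with at least one point in one of these discs. It is the union of three open sets:
\begin{itemize}
\item $U_1$, where $x$ lies in some $D_p$, and either $y\notin D_p$ or $|y|>|x|$;
\item $U_2$, defined in the same way with $x$ and $y$ exchanged;
\item $U_3$, where $x$ and $y$ lie in the same disc.
\end{itemize}
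The triple intersection is empty. Rotating $x$ is a free circle action on $U_1$, $U_1\cap U_2$ and $U_1\cap U_3$. Rotating $y$ is one on $U_2$ and $U_2\cap U_3$, and rotating both points is one on $U_3$.

Every orbit is a loop in $R$ with $q\in\{1,2\}$. So its class $u\in Q$ satisfies $1-u\in\mathcal S$, and the orbit is $\Lambda$-acyclic. The Serre spectral sequence and the Mayer--Vietoris sequence give $H_*(N;\Lambda)=0$. Hence $H_2(X;\Lambda)\cong H_2(X,N;\Lambda)$.

The fork is compact outside $N$, so it defines a class in $H_2(X,N;\bZ[Q])$. For some $r\in\mathcal S$, the multiple $rF_\alpha$ is therefore the image of an absolute class $z$. Every square $B^\eta_\beta$ may be isotoped off the closure of $N$, and the formula follows.
\end{proof}

\subsection{Detecting intersections}\label{ss:key}

Give $S\smallsetminus P$ a complete hyperbolic metric with geodesic boundary and with cusps at $P$.

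\begin{prop}\label{prop:key}
If a geodesic arc $\alpha$ meets a geodesic noodle $\beta$, then $\langle F_\alpha,B^\eta_\beta\rangle\neq0$ for at least one $\eta\in\{+1,-1\}$.
\end{prop}

\begin{proof}
We take the parallel copies very close to $\alpha$ and $\beta$.

\smallskip
\textbf{Step 1: extremal lifts.}
The group $\Pi$ is an extension of $\bZ^{2g}$ by a free group, so it has a right-invariant total order. Choose lifts $\tilde\alpha$ and $\tilde\beta_0$ to $E$. The set of $h\in\Pi$ for which $h\tilde\beta_0$ meets $\tilde\alpha$ is finite and non-empty. Let $h_0$ be its largest element, and put $\tilde\beta=h_0\tilde\beta_0$. If $h>1$, then $h\tilde\beta$ misses $\tilde\alpha$. If $h<1$, then $h^{-1}\tilde\beta$ misses $\tilde\alpha$, so $h\tilde\alpha$ misses $\tilde\beta$. Since $\alpha$ and $\beta$ are simple, we obtain:
\begin{equation}\label{eq:extremal}
\text{for each $h\neq1$, one of $h\tilde\alpha$ and $h\tilde\beta$ is disjoint from $\tilde\alpha\cup\tilde\beta$.}
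\end{equation}

\textbf{Step 2: a Laurent polynomial.}
Let $z_1,z_2,\dots$ be the finitely many points of $\tilde\alpha\cap\tilde\beta$. Put $\epsilon_i=+1$ if $\tilde\beta$ crosses $\tilde\alpha$ from right to left at $z_i$, and $\epsilon_i=-1$ otherwise. Let $c_{ij}$ be the loop that runs from $z_i$ to $z_j$ along $\tilde\alpha$ and returns along $\tilde\beta$. Define $z'_i$ and $c'_{ij}$ in the same way for the adjacent lifts of $\alpha'$ and $\beta'$. As cycles we have $c_{ij}+c_{jk}=c_{ik}$, so there are integers $A_i$ with
\[
\area(c_{ij})=\area(c'_{ij})=A_j-A_i.
\]

The pair $(z_i,z'_j)$ projects to a point $\mathbf z_{ij}\in F_\alpha\cap B_\beta^\eta$, whose sign is $\epsilon_i\epsilon_j$ up to a global sign. These points form one full equivalence class for the relation $\gamma(\mathbf x,\mathbf y)\in R$. On this class the homomorphisms $a$ and $t$ take the form
\[
a(\gamma(\mathbf z_{ij},\mathbf z_{kl}))=(A_k+A_l)-(A_i+A_j),\qquad t(\gamma(\mathbf z_{ij},\mathbf z_{kl}))=T_{kl}-T_{ij},
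\]
for numbers $T_{ij}=T^\eta_{ij}$ that are defined up to a common constant. Moving one point at a time gives
\begin{equation}\label{eq:T}
T_{jj}-T_{ij}=W(c_{ij},z'_j),\qquad T_{ij}-T_{ii}=W(c'_{ij},z_i).
\end{equation}
Both $a$ and $t$ vanish on $K$. It therefore suffices to show that, for some $\eta$,
\begin{equation}\label{eq:poly}
\sum_{i,j}\epsilon_i\epsilon_j\,\mathsf u^{A_i+A_j}\,\mathsf v^{T_{ij}}\neq0,
\end{equation}
where $\mathsf u,\mathsf v$ are indeterminates. Call an index $i$ \emph{maximal} if $A_i=\max_kA_k$.

\smallskip
\textbf{Step 3: if $i$ is maximal, then $\omega(c_{ij},x)\leq0$ for all $j$ and all $x\notin c_{ij}$ near $z_i$.}
We may assume that $j\neq i$. Identify $E$ with $\bC$ so that $z_i=0$ and both arcs are straight near $0$. Delete $0$ from the two sides of $c_{ij}$, and lift them along $\exp\colon\bC\to\bC\smallsetminus\{0\}$ to embedded arcs $\hat\alpha,\hat\beta$ with a common endpoint over $z_j$. Far to the left, these arcs are horizontal rays at heights $\theta_\alpha\neq\theta_\beta$.

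Close them up by a vertical segment very far to the left, and apply the argument principle. For $x$ near $0$, this shows that $\omega(c_{ij},x)$ is the number of points of $\exp^{-1}(x)$ between the two rays, counted positively if $\theta_\alpha<\theta_\beta$ and negatively otherwise. So it is enough to rule out $\theta_\alpha<\theta_\beta$.

Suppose that this inequality holds. Follow $\hat\alpha$ from the left until it first meets $\hat\beta$, at a point over some $z_k\neq z_i$. The initial parts of $\hat\alpha$ and $\hat\beta$, together with the vertical segment, form a positively oriented Jordan curve. Its image under $\exp$ is $c_{ik}$, up to a modification very close to $0$. Hence $A_k-A_i=\area(c_{ik})$ is the number of points inside the Jordan curve that lie over $P\cup\{o\}$.

By maximality, there are no such points. The image of $c_{ik}$ is then null-homotopic in $\bar S\smallsetminus(P\cup\{o\})$, and hence in $S\smallsetminus P$. So two distinct geodesics in the hyperbolic plane meet twice, which is impossible.

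\smallskip
\textbf{Step 4: if $i$ and $j$ are maximal, then $2T_{ij}\leq T_{ii}+T_{jj}$.}
By \eqref{eq:T},
\[
T_{ii}+T_{jj}-2T_{ij}=\sum_{h\in\Pi}\bigl(\omega(c_{ij},hz'_j)-\omega(c'_{ij},hz_i)\bigr).
\]
Let $h\neq1$. By \eqref{eq:extremal}, the points $hz_i$ and $hz_j$ are joined by a path that misses $\tilde\alpha\cup\tilde\beta$. Since the parallel copies are close,
\begin{equation}\label{eq:cancel}
\omega(c_{ij},hz'_j)=\omega(c_{ij},hz_i)=\omega(c'_{ij},hz_i).
\end{equation}
So only the term $h=1$ survives.

Let $z_i^*$ be a point near $z_i$, in the quadrant opposite to the one containing $z'_i$. Pushing the parallel copies back onto $\tilde\alpha$ and $\tilde\beta$ shows that $\omega(c'_{ij},z_i)=\omega(c_{ij},z_i^*)$. This number is $\leq0$ by Step 3. Applying Step 3 to $j$ and to $c_{ji}=-c_{ij}$ gives $\omega(c_{ij},z'_j)\geq0$. The inequality follows.

\smallskip
\textbf{Step 5: the choice of $\eta$.}
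For any $i\neq j$, the equations \eqref{eq:T} and \eqref{eq:cancel} give
\[
T^\eta_{jj}-T^\eta_{ii}=\omega(c_{ij},z'_j)+\omega(c_{ij},z_i^*)+(\text{terms independent of }\eta).
\]
Suppose that $z_i$ precedes $z_j$ on $\tilde\beta$, so that $c_{ij}$ runs backwards along $\tilde\beta$. Now change $\eta$ from $-1$ to $+1$.
\begin{itemize}
\item The point $z'_j$ stays on the left of $\tilde\alpha$ and passes from the right of $\tilde\beta$ to its left. It crosses $c_{ij}$ exactly when $\epsilon_j=-1$, and then its winding number drops by one.
\item The point $z^*_i$ stays on the right of $\tilde\alpha$ and passes from the left of $\tilde\beta$ to its right. It crosses $c_{ij}$ exactly when $\epsilon_i=-1$, and then its winding number rises by one.
\end{itemize}
So $T_{jj}-T_{ii}$ changes by $(\epsilon_j-\epsilon_i)/2$. By antisymmetry, the same holds if $z_j$ precedes $z_i$. After adjusting the two additive constants, we may therefore write
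\[
T^\eta_{ii}=V_i+\eta\epsilon_i/4,
\]
with real numbers $V_i$ that do not depend on $\eta$.

Among the maximal indices, choose $i_0$ with $V_{i_0}$ largest, and take $\eta=\epsilon_{i_0}$. Every maximal index $i$ then satisfies $T_{ii}\leq T_{i_0i_0}$, and equality forces $\epsilon_i=\eta$.

Consider a term of \eqref{eq:poly} with the same monomial as the term $(i_0,i_0)$. Its indices $i,j$ are both maximal, and Step 4 gives $T_{ii}=T_{jj}=T_{i_0i_0}$. Hence $\epsilon_i\epsilon_j=1$. The coefficient of this monomial is therefore positive.
\end{proof}

\subsection{Faithfulness}\label{ss:faithful}

\begin{thm}\label{thm:faithful}
The group $\B_n(S)$ acts faithfully on $H_2^{\BM}(X;\bZ[Q])$. If $Q$ is nilpotent or $Q=Q_S$, it also acts faithfully on $H_2(X;\bZ[Q])$.
\end{thm}

\begin{proof}
Suppose that $f$ acts trivially. We first claim that if an arc $\alpha$ is disjoint from a noodle $\beta$, then $\langle fF_\alpha,B^\eta_\beta\rangle=0$ for both values of $\eta$. In the Borel--Moore case this holds because $fF_\alpha=F_\alpha$. In the ordinary case, take $z$ and $r$ from Lemma \ref{lem:compact}. By equivariance,
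\[
f(r)\langle fF_\alpha,B^\eta_\beta\rangle=\langle fz,B^\eta_\beta\rangle=\langle z,B^\eta_\beta\rangle=0,
\]
and $f(r)$ is a non-zero-divisor. This proves the claim. By Proposition \ref{prop:key}, the geodesic representatives of $f(\alpha)$ and $\beta$ are disjoint.

Now let $\alpha$ be a non-separating geodesic arc. There is a finite system of disjoint geodesic noodles, all missing $\alpha$, which cuts $S$ into the following pieces: discs with at most one puncture, and one regular neighbourhood of the closure of $\alpha$. The last piece is a twice-punctured disc if the ends of $\alpha$ are distinct, and a once-punctured annulus otherwise. The geodesic representative of $f(\alpha)$ misses all of these noodles. The other pieces contain no essential arc, so it lies in the last piece. There, $\alpha$ is the only essential arc with the same number of distinct ends. Hence $f$ fixes the isotopy class of $\alpha$, and $f^2$ also preserves its orientation.

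Choose $2g$ disjoint non-separating loops at one puncture, and $n-1$ arcs from it to the other punctures, such that the complement of the resulting graph is an annulus containing $\partial S$. By the Alexander method \cite[\S2.3]{FM}, the class $f^2$ is a power of the Dehn twist along $\partial S$. This twist has infinite order in $\MCG(S)$, whereas $f$ is trivial there, so $f^2=1$. The group $\MCG(S,P)$ is torsion-free because $\partial S\neq\emptyset$. Thus $f=1$.
\end{proof}

Together with Propositions \ref{prop:nilpotent} and \ref{prop:matrices} below, this proves Theorem \ref{B}.

\subsection{Optimality of the parameters}

Let $D\subset S$ be a disc containing $P$. The induced map $\B_n\to\B_n(S)$ is injective \cite{PR}, and we find kernel elements in its image.

\begin{prop}\label{prop:abelian}
For $\ell\leq2$ and $n\geq3$, the representation of $\B_n(S)$ given by $L_i(\cF_{(\underline k,\mathfrak{S}_\lambda,\ell)})$ is not faithful.
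\end{prop}

\begin{proof}
Pushing two points along curves that meet once shows that a full twist of two points is a commutator in any partitioned braid group of $S$. As $\cQ$ comes from an abelian quotient, loops around the punctures are trivial in $\cQ$. So the $\cQ$-covering of $C_\lambda(\mathring S\smallsetminus P)$ extends over $C_\lambda(\mathring S)$.

Let $\mathcal H$ be the group of diffeomorphisms that are supported in the interior of $D$ and fix $P$ pointwise. Call an $\mathcal H$-module \emph{negligible} if some term of the derived series of $\mathcal H$ acts trivially on it. This property passes to submodules, quotients and extensions.

Let $Y\to C_\lambda(\mathring S)$ be any principal $\cQ$-covering. Each $f\in\mathcal H$ has a canonical lift to $Y$, namely the equivariant lift that is the identity over configurations outside $D$. It is isotopic to the identity, so $\mathcal H$ acts trivially on $H_c^*(Y)$. Let $Y_j\subset Y$ be the part over configurations with exactly $j$ points in $P$. We show by induction on $k\geq0$ that $H^*_c(Y_0)$ is negligible, the case $k=0$ being clear.

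For $j\geq1$, the space $Y_j$ is a finite disjoint union of principal $\cQ$-coverings of spaces $C_{\lambda'}(\mathring S\smallsetminus P)$, where $\lambda'$ partitions $k-j$. The monodromy around an unoccupied puncture is trivial. Around an occupied puncture it is a full twist, so it is trivial too. Each of these coverings therefore extends over $C_{\lambda'}(\mathring S)$. The action of $\mathcal H$ on it differs from the canonical one by a homomorphism $\mathcal H\to\cQ$, which vanishes on commutators. By induction, $H_c^*(Y_j)$ is negligible. The long exact sequences of the stratification now show that $H^*_c(Y_0)$ is negligible.

By Poincar\'e duality, so is $H_i(Y_0)$. But $\mathcal H$ surjects onto the pure braid group, which is not solvable for $n\geq3$.
\end{proof}

\begin{prop}\label{prop:one-point}
For any $\ell$ and any $n\geq5$, the representation of $\B_n(S)$ given by $L_i(\cF_{(\underline1,\{\id\},\ell)})$ is not faithful.
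\end{prop}

\begin{proof}
Write $\pi=\pi_1(S\smallsetminus P)=F_n*\pi_1S$, where $F_n$ has the standard generators $\mu_1,\dots,\mu_n$. In a nilpotent quotient of $\pi\rtimes\B_n(S)$, the Artin generators $\sigma_j$ all have the same image. The generator $\sigma_j$ conjugates $\mu_j$ and $\mu_{j+1}$ into one another in one direction, while another Artin generator commutes with one of the two. So the $\mu_j$ all have the same image as well, as observed in the appendix of \cite{PS1}. Hence the kernel $K$ of $\pi\to\cQ$ contains the kernel $K_0$ of the exponent sum $F_n\to\bZ$.

By \cite{Big99}, there is a braid $f\neq1$ in the kernel of the Burau representation. By Fox calculus, it acts trivially on $F_n/[K_0,K_0]$. It fixes the factor $\pi_1S$, so it acts trivially on $\pi/[K,K]$. The same holds after adding punctures, so $f$ acts trivially on $\cQ$ and on $K/[K,K]$. As $S\smallsetminus P$ has the homotopy type of a graph, $f$ acts trivially on all of $H_*(S\smallsetminus P;\bZ[\cQ])$.
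\end{proof}

\section{Loop braid groups}\label{s:loops}

Let $d\geq3$ and $n\geq2$. Let $A\subset\bD^d$ be a trivial link of $n$ spheres $\bS^{d-2}$, with link group $F=\langle x_1,\dots,x_n\rangle$. Enlarge the disc by a boundary connected sum containing one further unknotted sphere $Z$, with meridian $y$. The link group of $A\sqcup Z$ is $F*\langle y\rangle$. Let $X$ now denote the component of the inclusion in the space of embeddings of $Z$ in the complement of $A$, modulo $\Diff^+(Z)$. For $\ell=1$ the module in Theorem \ref{D} is $H_2(X;\bZ)$.

We use the following facts, proven for all $d$ in \cite[\S1.2]{PS1}. The group $\pi_1X$ is the kernel of the map that forgets $Z$, from the decorated mapping class group of $A\sqcup Z$ (preserving $Z$ and its orientation) to that of $A$. A mapping class of $(\bD^d,A)$ acts on $\pi_1X$ by conjugation with its extension by the identity.

\subsection{A cohomology class}

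Let $N$ be the normal closure of $y$ in $F*\langle y\rangle$. Let $\mathcal K$ be the group of automorphisms $\phi$ of $F*\langle y\rangle$ that send $y$ to a conjugate of itself and satisfy
\[
\phi(x_j)=n_j(\phi)\,x_j\,n_j(\phi)^{-1}\quad\text{with }n_j(\phi)\in N
\]
for all $j$. The elements $n_j(\phi)$ are unique, since the centraliser $\langle x_j\rangle$ of $x_j$ meets $N$ trivially. An element of $\pi_1X$ preserves the conjugacy classes of the meridians and induces the identity of $F$. So the action on the link group defines a homomorphism $\pi_1X\to\mathcal K$.

Identify $N^{\mathrm{ab}}$ with $\bZ[F]$, so that $wyw^{-1}$ corresponds to $w$. Each element of $\mathcal K$ acts on $\bZ[F]$ as right multiplication by an element of $F$. The class $u_j(\phi)\in\bZ[F]$ of $n_j(\phi)$ defines a crossed homomorphism, of the kind familiar from the Magnus representation. Write $r\mapsto\bar r$ for the linear extension of $w\mapsto w^{-1}$. The pairing $r\otimes r'\mapsto r\,\overline{r'}$ is $\mathcal K$-invariant, so the cup product $u_1\smile u_2$ defines a homomorphism
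\[
\Theta\colon H_2(\mathcal K;\bZ)\longrightarrow\bZ[F].
\]
Two commuting elements $\phi,\psi\in\mathcal K$ determine a torus class $\{\phi,\psi\}\in H_2(\mathcal K;\bZ)$. If both of them fix $y$, then
\[
\Theta\{\phi,\psi\}=u_1(\phi)\overline{u_2(\psi)}-u_1(\psi)\overline{u_2(\phi)}.
\]

Let $\iota\in\mathcal K$ be conjugation by $y$. Let $\chi\in\mathcal K$ conjugate $x_1$ by $y$ and fix the other generators. For $v\in F$, let $s_v$ be the automorphism that conjugates $F$ by $v$ and fixes $y$. Put $\chi_v=s_v\chi s_v^{-1}\in\mathcal K$. Both $s_v$ and $\chi$ fix $y$, so they commute with $\iota$.

\begin{lemm}\label{lem:theta}
The element $\theta_v=\Theta\{\iota,\chi_v\}$ satisfies $\theta_v+\overline{\theta_v}=-v-v^{-1}$.
\end{lemm}

\begin{proof}
The automorphism $\chi$ conjugates $v^{-1}x_jv$ by the element
\[
\chi(v)^{-1}n_j(\chi)\,v=(\chi(v)^{-1}v)\,(v^{-1}n_j(\chi)\,v)\in N.
\]
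Applying $s_v$ to this element gives $n_j(\chi_v)$. Let $\nu\in\bZ[F]$ be the class of $s_v(\chi(v)^{-1}v)$. We have $n_1(\chi)=y$ and $n_2(\chi)=1$, and $s_v$ fixes $v^{-1}yv$. Hence $u_1(\chi_v)=\nu+v^{-1}$ and $u_2(\chi_v)=\nu$. Since $u_1(\iota)=u_2(\iota)=1$, we obtain $\theta_v=\bar\nu-\nu-v^{-1}$.
\end{proof}

\subsection{Faithfulness}

\begin{thm}\label{thm:loop}
A decorated mapping class of $(\bD^d,A)$ that acts trivially on $H_2(X;\bZ)$ acts trivially on $F$. For $d=3$, the groups $\lB'_n$ and $\lB_n$ act faithfully on $H_2(X;\bZ)$.
\end{thm}

\begin{proof}
We first realise $\iota$ and $\chi$ by commuting elements of $\pi_1X$. Pushing a ball around a framed loop gives a \emph{slide} diffeomorphism, supported near the union of the ball and the loop. View the enlarged disc as the complement of a ball $B_0$ in $\bS^d$. Let $B_1$ be a ball that contains the first component of $A$ and misses the rest of $A\sqcup Z$.

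Slide each of $B_0$ and $B_1$ around a loop that links $Z$ once and bounds a disc in the complement of $A$, using the framing given by this disc. As $d\geq3$, the two supports may be chosen disjoint, so the slides commute. Both become isotopically trivial when $Z$ is forgotten, so they lie in $\pi_1X$. For suitable directions of the loops, they induce $\iota$ and $\chi$. They define a map from a torus to $X$, and hence a class $\tau\in H_2(X;\bZ)$ whose image in $H_2(\mathcal K;\bZ)$ is $\{\iota,\chi\}$.

Suppose that $f$ acts trivially on $H_2(X;\bZ)$, and let $w\in F$. Sliding the boundary sphere of $\bD^d$ along $w$ gives a mapping class $\sigma$ of $(\bD^d,A)$ that induces conjugation by $w$. The commutator $f'=f\sigma f^{-1}\sigma^{-1}$ acts trivially on $H_2(X;\bZ)$. On $F$ it induces conjugation by $v=f(w)w^{-1}$, so its extension by the identity induces $s_v$ on $F*\langle y\rangle$. The image of $f'\tau=\tau$ in $H_2(\mathcal K;\bZ)$ is therefore $\{\iota,\chi_v\}$. By Lemma \ref{lem:theta} we get $v+v^{-1}=2$ in $\bZ[F]$, so $v=1$. Thus $f$ fixes every $w\in F$.

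For $d=3$, the decorated mapping class group is $\lB'_n$ \cite[\S3.1]{PS1}, and its action on $F$ is faithful; see \cite{Dam}.
\end{proof}

Lemma \ref{lem:theta} also shows that $H_2(X;\bZ)$ has infinite rank. This agrees with the result of Pettet \cite{Pet} that the higher homology of the corresponding subgroup of the pure symmetric automorphism group is not finitely generated.

\section{Appendix: properties of the transformation groups}\label{s:appendix}

We return to the notation of \S\ref{s:surfaces}. Let $\widehat H$ be the quotient of $H_1(S\smallsetminus P)$ that identifies the loops around all the punctures with a single class $\mu$. It is an extension of $H_1(S)$ by $\bZ\mu\cong\bZ$. A braid $f$ with total homology class $[f]\in H_1(S)$ acts on it by
\begin{equation}\label{eq:shear}
\xi\longmapsto\xi\pm(\xi\cdot[f])\,\mu,
\end{equation}
as one checks on half-twists and point-pushes. In $H_1(\bar S\smallsetminus(P\cup\{o\}))$, the loops around the points of $P\cup\{o\}$ sum to zero. So for $\gamma=(\gamma_1,\gamma_2)\in R$ we have
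\begin{equation}\label{eq:q}
[\gamma_1]+[\gamma_2]=q(\gamma)\,\mu\quad\text{in }\widehat H.
\end{equation}

\begin{prop}\label{prop:nilpotent}
Let $g=1$, $Z=\underline2$, $\sG=\{\id\}$ and $\ell\geq3$. Then the kernel $K$ of $\pi_1X\to\cQ$ is contained in $K_S$. Consequently, Theorem \ref{B}(1) holds.
\end{prop}

\begin{proof}
Let $G$ be the fundamental group of the space of configurations $(x,y,P)$ in $S$. We first show that every $\gamma\in\pi_1X\cap\LCS_3G$ lies in $K_S$.

Identify $\bar S$ with $\bR^2/\bZ^2$ so that $o=0$, and put $F_2=\pi_1(\bar S\smallsetminus\{0\})$. The three maps sending $(x,y,P)$ to $x$, to $y$ and to $y-x$ induce homomorphisms $G\to F_2$. Each of them sends $\gamma$ into $\LCS_3F_2$. Loops in $[F_2,F_2]$ lift to loops in the plane, so $\gamma\in R$. The function $W(-,0)$ is a conjugation-invariant homomorphism on $[F_2,F_2]$, so it vanishes on $\LCS_3F_2$. The first two maps then give $s(\gamma)=0$. The third gives $t(\gamma)=W(c_2-c_1,0)=0$.

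Forgetting either $x$ or $y$ gives a homomorphism
\[
G\longrightarrow\pi_1(S\smallsetminus P)\rtimes\B_n(S)\longrightarrow\widehat H\rtimes H_1(S),
\]
where $H_1(S)$ acts by \eqref{eq:shear}. The target is $2$-step nilpotent, so $[\gamma_1]=[\gamma_2]=0$ in $\widehat H$. By \eqref{eq:q}, we have $q(\gamma)=0$.

An element of $K$ lies in $\LCS_\ell G\leq\LCS_3G$ after finitely many punctures have been added. By Lemma \ref{lem:group}, it lies in $K_S$. The group $Q=\pi_1X/K$ is nilpotent, so both parts of Theorem \ref{thm:faithful} apply. Finally, the local system $\bZ[Q]$ is an equivariant direct summand of $\bZ[\cQ]$, so the actions with coefficients in $\bZ[\cQ]$ are faithful too.
\end{proof}

\begin{prop}\label{prop:matrices}
For every $g\geq1$, the kernel of $\B_n(S)\to H_1(S)$ embeds in $\mathrm{GL}_{m(m+1)}(\bZ[Q_S])$, where $m=2g+n-1$.
\end{prop}

\begin{proof}
The subgroup $R$ and the homomorphisms $s$ and $t$ are defined without reference to $P$. Hence $\pi_1X/\ker(s,t)$ is a quotient of the pure two-strand braid group of $S$, and $\B_n(S)$ acts trivially on it. By \eqref{eq:q}, the group $Q_S$ embeds equivariantly in the product of this quotient with $\widehat H$. By \eqref{eq:shear}, a braid with $[f]=0$ therefore acts trivially on $Q_S$, and so acts linearly on $H_2^{\BM}(X;\bZ[Q_S])$.

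The surface $S$ deformation retracts onto a graph with vertex set $P$ and $m$ edges. By the module structure theorem of \cite{PS2}, the module $H_2^{\BM}(X;\bZ[Q_S])$ is free, with one generator for each way of placing two labelled points on the edges, taking account of their order when they share an edge. There are $m(m-1)+2m=m(m+1)$ such placements. The result follows from Theorem \ref{thm:faithful}.
\end{proof}

\end{document}
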